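# One Column Too Many: Boundedness of Linear Sirups is NP-complete for Arity Three and Undecidable for Arity Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Datalog program is bounded if its recursion can be cut off at a depth independent of the data. The simplest recursive programs, *linear sirups*, have one recursive rule with one recursive atom. Their boundedness has been known since 1988 to be NP-complete when the recursive predicate has at most two columns, and since the 1990s to be undecidable when the number of columns is unrestricted.

We locate the border between these results: the problem is still NP-complete for three columns and already undecidable for four. The undecidability proof uses a technique from description logics, in which self-loops let a single conjunctive query express a disjunction. The decidability proof shows that a witness of boundedness can be applied to itself until it needs only one counter.

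## 1 Introduction

Recursion is expensive, so a query optimiser would like to know when it can be removed. For Datalog this is the *boundedness problem*, which also amounts to asking whether the computed relation is first-order definable [AG94]. The problem was first studied for programs with a single linear recursive rule [Ioa85, Nau86]. These *linear sirups* are the select-project-join form of recursive SQL views with one recursive member.

Boundedness is undecidable in general [GMSV93], and much work went into finding the restrictions that restore decidability. The status of programs with a single recursive rule is part of Kanellakis's Open Problem 4.2.10 [Kan90]. For monadic programs the problem is decidable [CGKV88], and it is 2ExpTime-complete even with one recursive rule [KKPZ21]. It is undecidable for programs with one non-linear recursive rule [Abi89], and for binary linear programs with many rules [Var88, HKMV95].

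For linear sirups, Vardi [Var88] proved NP-completeness up to arity two. Hillebrand, Kanellakis, Mairson and Vardi [HKMV91, HKMV95] obtained undecidability at arities six and seven, using either a second recursive rule or a final projection. Marcinkowski [Mar99] proved undecidability for one linear rule with one initialisation rule, with an arity that grows with the encoded machine. He also proved it for ternary linear programs and, separately, for ternary programs with one recursive rule.¹ To our knowledge, no fixed arity above two had been classified for linear sirups.

**Our results.** We classify all arities.

**Theorem 1.1.** *Boundedness of linear sirups is NP-complete for arity at most three. It is undecidable for arity four, even with a single initialisation rule and only binary input relations.*

The undecidability proof rests on an idea of Bednarczyk and Rudolph [BR21], developed for query entailment in the description logic $\mathcal{ALC}_{\mathsf{Self}}$. Two parts of a path query can each either move or idle on a self-loop, and a further conjunct forces one of them to move. A conjunction thus expresses a disjunction. We use this to synchronise distant columns of a tuple through a *single* shared element, whereas the usual truth-table gadgets need two. We also borrow two older ideas: putting all transitions of a machine into one rule [HKMV95], and racing pebbles along a chain laid out by the derivation itself [Mar99].

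The decidability proof shows that this use of self-loops is optimal. Its main step disables a two-counter machine by composing a derivation with itself.

¹ These two results are sometimes summarised in one phrase, as in [KKPZ21]. By Theorem 1.1, the two restrictions cannot be imposed together.

## 2 Preliminaries

**Queries.** A *database* is a set of facts. A *conjunctive query* (CQ) is a finite set of atoms with a tuple of answer variables, and we also regard it as a database. A *match* of a CQ is a homomorphism from it into a database. The containment $q\subseteq q'$ holds iff some match of $q'$ in $q$ maps answer tuple to answer tuple [CM77].

**Linear sirups.** A *linear sirup* $\Pi$ of arity $k$ defines one $k$-ary predicate $P$. It has one recursive rule
$$\rho:\quad P(\bar x)\leftarrow P(\bar y)\wedge\varphi$$
and finitely many *initialisation rules* $P(\bar u)\leftarrow\psi$, which we denote by their bodies. Here $\varphi$ and $\psi$ are conjunctions of atoms over input relations. Rules are constant-free, variables may repeat, and head variables occur in the body.

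A *derivation of length $m$* is one application of an initialisation rule followed by $m$ applications of $\rho$, called *steps*. The program is *bounded* if there is a $b$ such that, in every database, every derivable fact has a derivation of length at most $b$. Derivations are finite, so it makes no difference whether infinite databases are allowed.

The *expansion* $Q_{\psi,m}$ is the CQ whose matches are the derivations of length $m$ that start with $\psi$. Its answer tuple is the derived tuple. Appending steps shows that $Q_{\psi,n}\subseteq Q_{\chi,m}$ implies $Q_{\psi,n+i}\subseteq Q_{\chi,m+i}$. We write $\psi\succ\chi$ if $Q_{\psi,n}\subseteq Q_{\chi,m}$ for some $m<n$. This relation is therefore transitive. The following criterion is standard, cf. [Nau86].

**Lemma 2.1.** *$\Pi$ is bounded iff for every initialisation rule $\psi$ there is an initialisation rule $\chi$ with $\psi\succ\chi$.*

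*Proof.* If $b$ is a bound, apply it to the database $Q_{\psi,b+1}$. Conversely, the containments let us shorten a prefix of every sufficiently long derivation. ∎

### 2.1 Counter Machines

CQs cannot test that a number is non-zero, so we use machines without such tests. A *machine* $\mathcal M$ has a finite set $T$ of instructions, a relation ${\triangleright}\subseteq T\times T$, and two distinct instructions $t_0,t_H$. Each $t\in T$ has updates $\delta_1(t),\delta_2(t)\in\{-1,0,1\}$ and a set $Z(t)\subseteq\{1,2\}$ of tested counters.

Counters range over $\mathbb Z$. If $t\triangleright t'$ and $n_a=0$ for all $a\in Z(t)$, the machine may pass from $(t,n_1,n_2)$ to $(t',n_1+\delta_1(t),n_2+\delta_2(t))$. It *halts* if some $(t_H,n_1,n_2)$ is reachable from $(t_0,0,0)$.

We assume that $t_0$ and $t_H$ neither update nor test, and that $t_H$ has no successor. We also assume that arbitrarily large values of $n_1$ are reachable. This is ensured by adding an incrementing instruction $t_\infty$ with $t_0\triangleright t_\infty\triangleright t_\infty$.

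**Lemma 2.2.** *It is undecidable whether a machine halts.*

*Proof.* We simulate a Minsky machine [Min67], storing its registers $(i,j)$ as $n_1=2^i3^j$ and $n_2=0$. The macro $\mathrm{Tr}_{a\to b}(p,q)$ repeats "subtract $p$ from $n_a$ and add $q$ to $n_b$" any number of times, and then tests $n_a=0$. Started with $n_a=x$, it can be completed iff $x$ is a non-negative multiple of $p$. In that case it adds $qx/p$ to $n_b$.

Consider the register with prime $p\in\{2,3\}$. An increment is $\mathrm{Tr}_{1\to2}(1,p)$, and a successful decrement is $\mathrm{Tr}_{1\to2}(p,1)$. A successful zero test moves some $r\in\{1,\dots,p-1\}$ from $n_1$ to $n_2$ and runs $\mathrm{Tr}_{1\to2}(p,p)$. Each of these is followed by $\mathrm{Tr}_{2\to1}(1,1)$. ∎

A *one-counter system* has finitely many states and one counter over $\mathbb N$. Its transitions change the counter by at most one and may test it for zero.

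**Theorem 2.3** ([CCH+19]). *In a one-counter system with $s$ states, if $(q',0)$ is reachable from $(q,0)$, then it is reachable by at most $14s^2$ transitions.*

## 3 A High-Level Overview of the Proofs

After normalisation, each column of $P$ is either a *hub*, which every step copies unchanged, or a *pebble*, which may move. A long derivation lays out a chain of copies of $\varphi$, and other derivations can walk along this chain.

For undecidability we use one hub and three pebbles. One pebble, the *guide*, advances by one cell per step. The offsets of the other two from the guide are the counters. If the machine halts, any long derivation can be replaced by one that starts near its end, runs the machine, and then rejoins it. Pebbles that are far apart can communicate only through the hub, and this is where the self-loops are needed (Sections 4 and 5).

With three columns, either there is no hub or there are at most two pebbles. In the first case distant pebbles cannot communicate (Section 7). In the second they can, and their distances from the start of the chain are two counters with zero tests. However, a witness of boundedness is also an endomorphism of the structure in which it runs. We use it to confine any long two-counter phase to a region of polynomial size (Sections 6 and 8).

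## 4 Cells and Tapes

Fix a machine $\mathcal M$. The chain will consist of cells, each containing one *token* $\tau_t$ per instruction $t$.

**Definition 4.1** (cell). Take variables $c,g,g'$ and $\tau_t$ for $t\in T$. For $a\in\{1,2\}$, put $(p_{t_H,a},q_{t_H,a})=(g,c)$. For $t\ne t_H$, let $(p_{t,a},q_{t,a})$ be $(g,g')$, $(g,g)$ or $(g',g)$ when $\delta_a(t)$ is $1$, $0$ or $-1$, respectively. The CQ $\mathrm{Cell}(c,g,g')$ has the following atoms, for all $s,t\in T$ and $a\in\{1,2\}$.

- **(Spine)** $\mathit{next}(g,g')$, $\mathit{adv}(g,g')$, $\mathit{adv}(c,g')$.
- **(Loops)** $\mathit{mid}(c,c)$, $\mathit{not}_s(\tau_t,\tau_t)$.
- **(Type)** $\mathit{not}_s(\tau_t,c)$ if $s\neq t$.
- **(Hub)** $\mathit{mid}(\tau_t,c)$, $\mathit{mid}(c,\tau_t)$.
- **(Shift)** $\mathit{in}_a(\tau_t,p_{t,a})$, $\mathit{out}_a(\tau_t,q_{t,a})$.
- **(Test)** $\mathit{zero}_a(\tau_t,p_{t,a})$, and also $\mathit{zero}_a(\tau_t,c)$ if $a\notin Z(t)$.

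The *tape* $\mathcal T_n$ is the union of the cells $\mathrm{Cell}(c,g_i,g_{i+1})$ for $0\le i<n$, each with its own tokens. A copy $u$ of $\tau_t$ has *type* $t$. Its *position* $\mathrm{pos}_a(u)$ is the unique $i$ with $\mathit{in}_a(u,g_i)$.

We inspect tapes with three queries. The variable $c$ is shared with the enclosing rule, while $p$ and $q$ are fresh in every occurrence.
$$
\begin{aligned}
\mathrm{Excl}_{s,t}(u,v)&:=\mathit{not}_s(u,p)\wedge\mathit{mid}(p,q)\wedge\mathit{not}_t(v,q)\wedge\mathit{mid}(c,q),\\
\mathrm{Move}_a(u,v)&:=\mathit{out}_a(u,p)\wedge\mathit{adv}(p,q)\wedge\mathit{in}_a(v,q)\wedge\mathit{adv}(c,q),\\
\mathrm{Zero}_a(u,v)&:=\mathit{zero}_a(u,p)\wedge\mathit{adv}(p,v).
\end{aligned}
$$
The last atoms of the first two queries are redundant on tapes. They will matter in Lemma 5.3. The first item below is the self-loop disjunction.

**Lemma 4.2.** *Let $u$ be a token of $\mathcal T_n$, and map the variable $c$ to the element $c$.*

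1. *For a token $v$, $\mathrm{Excl}_{s,t}(u,v)$ holds iff $u$ is not of type $s$ or $v$ is not of type $t$.*
2. *If $u$ has type $t\neq t_H$, then $\mathrm{Move}_a(u,v)$ holds iff $v$ is a token with $\mathrm{pos}_a(v)=\mathrm{pos}_a(u)+\delta_a(t)+1$.*
3. *If $u$ has type $t$ and $0\le i<n$, then $\mathrm{Zero}_a(u,g_{i+1})$ holds iff $a\notin Z(t)$ or $\mathrm{pos}_a(u)=i$.*

*Proof.* (1) The variable $p$ can idle at $u$ by (Loops). Its only other possible value is $c$, which is available iff $u$ is not of type $s$. The same holds for $q$, $v$ and $t$. There are no $\mathit{mid}$-edges between tokens, so $\mathit{mid}(p,q)$ holds iff at least one of $p,q$ moves to $c$. The last atom holds for both values of $q$.

(2) By (Shift), $p$ must be $g_j$ with $j=\mathrm{pos}_a(u)+\delta_a(t)$. By (Spine), $q$ must be $g_{j+1}$, and then $\mathit{adv}(c,q)$ holds.

(3) The $\mathit{adv}$-predecessors of $g_{i+1}$ are $c$ and $g_i$. Now apply (Test). ∎

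## 5 Running a Machine with a Single Rule

The program $\Pi_{\mathcal M}$ consists of the initialisation rule
$$P(c,g,\tau_{t_0},\tau_{t_0})\leftarrow\mathrm{Cell}(c,g,g')$$
and the recursive rule
$$
\begin{aligned}
P(c,g',u_1',u_2')\leftarrow{}&P(c,g,u_1,u_2)\wedge\mathrm{Cell}(c,g,g')\wedge\bigwedge_{a=1,2}\big(\mathrm{Move}_a(u_a,u_a')\wedge\mathrm{Zero}_a(u_a,g')\big)\\
&\wedge\bigwedge_{s\neq t}\mathrm{Excl}_{s,t}(u_1,u_2)\ \wedge\bigwedge_{s\neq t_H,\ \neg(s\triangleright t)}\mathrm{Excl}_{s,t}(u_1,u_1').
\end{aligned}
$$
A fact $P(c,g_i,u_1,u_2)$ over a tape, where $u_1$ and $u_2$ are tokens, *encodes* the triple
$$(\text{type of }u_1,\ \mathrm{pos}_1(u_1)-i,\ \mathrm{pos}_2(u_2)-i).$$

**Lemma 5.1.** *Suppose that $\mathcal M$ reaches $(t,n_1,n_2)$ in $m$ moves, and let $n\geq2m+2$. Then some fact $P(c,g_{m+1},u_1,u_2)$ encoding this triple, with both tokens of type $t$, has a derivation of length $m$ in $\mathcal T_n$.*

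*Proof.* Apply the initialisation rule to cell $1$. After $i$ moves the counters have absolute value at most $i$. With the guide at $g_{i+1}$, each required position $j$ thus lies in $[1,2m+1]$. Cell $j$ or cell $j-1$ contains a token with this position and the required type. By Lemma 4.2, consecutive facts obtained in this way are related by a step. ∎

**Lemma 5.2.** *If $\mathcal M$ does not halt, then $\Pi_{\mathcal M}$ is unbounded.*

*Proof.* We show that every fact derived in $\mathcal T_n$ with $m$ steps encodes a triple reachable in $m$ moves.

A match of $\mathrm{Cell}$ maps $c$ to the only element with a $\mathit{mid}$-loop, and maps $(g,g')$ to some $(g_i,g_{i+1})$. By (Type) and (Shift), it maps $\tau_{t_0}$ to a token of type $t_0$ whose two positions are $i$. So initial facts encode $(t_0,0,0)$.

Now consider a step from a fact that encodes a reachable triple $(t,n_1,n_2)$. As $\mathcal M$ does not halt, $t\ne t_H$. We apply Lemma 4.2 to the rule body. The first group of exclusions forces $u_2$ to have type $t$ as well. The queries $\mathrm{Zero}_a$ verify the tests of $t$. The guide advances by one, so the queries $\mathrm{Move}_a$ add $\delta_a(t)$ to the counters. The second group of exclusions forces the type of $u_1'$ to be a successor of $t$. This completes the induction.

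By Lemma 5.1, tapes have derivable facts encoding arbitrarily large $n_1$. Each such fact needs at least $n_1$ steps. ∎

**Lemma 5.3.** *If $\mathcal M$ halts, then $\Pi_{\mathcal M}$ is bounded.*

*Proof.* Suppose that $\mathcal M$ halts in $m$ moves, and put $n=2m+2$. In an arbitrary database, take a derivation of length at least $n$, and let $F_0,\dots,F_n$ be its last $n+1$ facts. We derive $F_n$ with $n-1$ steps.

The matches of $\mathrm{Cell}$ in the last $n$ steps combine into a homomorphism $\eta$ from $\mathcal T_n$ to the database. The first two entries of $F_i$ are $\eta(c)$ and $\eta(g_i)$. By Lemma 5.1, some fact
$$F=P(\eta(c),\eta(g_{m+1}),\eta(v_1),\eta(v_2)),$$
where $v_1,v_2$ are tokens of type $t_H$, has a derivation of length $m$.

We claim that one step leads from $F$ to $F_{m+2}$. Take the match of the step from $F_{m+1}$ to $F_{m+2}$, redirect each $u_a$ to $\eta(v_a)$, and repair the subqueries as follows.

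- In $\mathrm{Move}_a$, send $p$ to $\eta(c)$. The first atom holds by (Shift). The second now coincides with the last, which the old match satisfies.
- In $\mathrm{Zero}_a$, send $p$ to $\eta(c)$. This works by $Z(t_H)=\emptyset$ and (Spine).
- In $\mathrm{Excl}_{s,t}(u_1,u_2)$, use the $\eta$-image of a match in $\mathcal T_n$. One exists because $v_1$ and $v_2$ have the same type.
- In $\mathrm{Excl}_{s,t}(u_1,u_1')$, send $p$ to $\eta(c)$. The first atom holds because $s\neq t_H$. The second again coincides with the last.

This proves the claim. Following the old derivation from $F_{m+2}$, we reach $F_n$ after $m+1+(n-m-2)=n-1$ steps. ∎

Lemmas 2.2, 5.2 and 5.3 yield the second half of Theorem 1.1.

**Theorem 5.4.** *Boundedness is undecidable for linear sirups of arity four with one initialisation rule and binary input relations.*

## 6 From Boundedness to Shortcuts

We turn to the upper bound. A linear sirup is *normal* if, up to the order of columns, its recursive rule is
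$$P(\bar c,\bar x)\leftarrow P(\bar c,\bar y)\wedge\varphi(\bar c,\bar y,\bar z,\bar x),$$
where the variables in $\bar c,\bar x,\bar y,\bar z$ are pairwise distinct. The columns of $\bar c$ are the hubs, and the other $w=|\bar y|$ columns are the pebbles.

**Lemma 6.1.** *Every linear sirup can be made normal without increasing its arity or changing whether it is bounded. For fixed arity this takes polynomial time.*

*Proof.* Suppose that one of the $P$-atoms of $\rho$ has the same variable in columns $i\neq j$. Call a fact *diagonal* if these columns agree. In every derivation, all facts except possibly the first and the last are diagonal.

Form $\Pi'$ by taking all $Q_{\psi,0}$ and $Q_{\psi,1}$ as initialisation rules, unifying columns $i$ and $j$ in every $P$-atom, and dropping column $j$. Then $\Pi'$ derives exactly the diagonal facts that $\Pi$ derives, and minimal lengths differ by at most one. Any other derivable fact has a derivation of length at most one, or follows from a derivable diagonal fact in one step. So $\Pi'$ is bounded iff $\Pi$ is.

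Repeat this until neither $P$-atom of $\rho$ repeats a variable, and let $k$ be the remaining arity. The variables shared by the two atoms define a partial injection on the columns. Its $k!$-th power is a partial identity. Replace $\rho$ by its $k!$-fold composition, and take all $Q_{\psi,i}$ with $i<k!$ as initialisation rules. The result is normal and derives the same facts, with lengths divided by $k!$ and rounded down. ∎

From now on $\Pi$ is normal, and $N$ is the total number of variables in its rules. Seen from a short derivation, the two ends of a long expansion are connected only through the hubs. The next structure makes this precise.

**Definition 6.2** (arena). Fix an initialisation rule $P(\bar c,\bar y^0)\leftarrow\psi$, whose head may repeat variables. Using fresh elements for everything outside this rule, put
$$
L=\psi\cup\bigcup_{i\geq0}\varphi(\bar c,\bar y^i,\bar z^i,\bar y^{i+1}),\qquad
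G=\bigcup_{i\in\mathbb Z}\varphi(\bar c,\hat y^i,\hat z^i,\hat y^{i+1}).
$$
The *arena* of $\psi$ is $Y=L\cup G$. The entries of $\bar c$ are its *hubs*.

Here $\hat y^i$ and $\hat z^i$ are tuples. For a variable $v$ of $\bar y\bar z$, the fresh elements $v^i\in L$ and $\hat v^i\in G$ have *name* $v$ and *level* $i$. Variables of $\psi$ are their own names and have level $0$. There are at most $N$ names.

Two non-hub elements that share a fact lie on the same side, $L$ or $G$, and their levels differ by at most one. The map $\sigma$ that fixes $L$ and sends each $\hat v^i$ to $\hat v^{i+1}$ is an automorphism of $Y$. We regard each $Q_{\psi,n}$ as a part of $L$.

Derivations in $Y$ are always required to carry $\bar c$ in the hub columns. The remaining $w$ entries of a derived fact form a *configuration*. Queries over $Y$ may use hubs as constants.

**Moving components.** Given a match in $Y$, call a variable *live* if its value is not a hub. Join two live variables if they share an atom. The connected components of this graph are the *components* of the match. If the query has $\kappa$ variables, the levels within a component differ by less than $\kappa$.

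A component is *regular* if its image lies in $G$, or lies in $L$ at levels at least $2$. We may *move* a regular component by adding the same integer to all its levels and placing it on either side, provided that it stays regular. By periodicity, the result is again a match.

The *height* of a match is the largest level it uses in $L$. Moving all regular components into $G$ makes the height at most $\kappa$.

**Definition 6.3** (shortcut). A *shortcut for $\psi$* is a derivation in the arena of $\psi$ that ends in a configuration $\hat y^i$. By applying $\sigma$, we may choose $i$ freely.

**Lemma 6.4.** *Let $\psi,\chi$ be initialisation rules, let $m\geq0$, and put $\kappa=N(m+1)$.*

1. *If $Q_{\psi,n}\subseteq Q_{\chi,m}$ with $n>\kappa$, then $\psi$ has a shortcut of length $m$ that starts with $\chi$.*
2. *If $\psi$ has such a shortcut, then $Q_{\psi,2\kappa+1}\subseteq Q_{\chi,m'}$ for some $m'<2\kappa+1$.*

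*Proof.* The query $Q_{\chi,m}$ has at most $\kappa$ variables.

(1) The containment gives a derivation of $\bar y^n$ in $L$. The components meeting its last configuration are regular. Move them into $G$.

(2) Let the shortcut end in $\hat y^0$. Move each regular component that does not meet the last configuration into $G$, so that it uses level $0$. Now all levels used in $G$ lie strictly between $-\kappa$ and $\kappa$, and the height is at most $\kappa$.

Next, move all components from $G$ into $L$, adding $\kappa+1$ to their levels. We obtain a derivation of $\bar y^{\kappa+1}$ of length $m$ inside $Q_{\psi,2\kappa+1}$. Another $\kappa$ steps lead to $\bar y^{2\kappa+1}$, and $m+\kappa<2\kappa+1$. ∎

The rest of the paper proves the following lemma. We first show how it gives the upper bound.

**Lemma 6.5.** *Let $\Pi$ be normal, with a single initialisation rule $\psi$, and with no hubs or at most two pebbles. If $\psi$ has a shortcut, then it has one of length polynomial in $N$. The polynomial depends only on $w$ and is computable from it.*

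**Theorem 6.6.** *Boundedness of linear sirups of arity at most three is NP-complete.*

*Proof.* Hardness holds already for arity two [Var88]. For membership, normalise $\Pi$. The result has no hubs or at most two pebbles. By Lemma 2.1, it suffices to show that if $\Pi$ is bounded, then every $\psi$ satisfies some $\psi\succ\chi$ via expansions of polynomial length. These expansions and the homomorphisms between them can then be guessed.

Since $\succ$ is transitive and every rule has a successor, there is a $\chi$ with $\psi\succ\chi\succ\chi$. The program $\{\rho,\chi\}$ is thus bounded, and has a shortcut by Lemma 6.4(1). By Lemmas 6.5 and 6.4(2), it has a polynomial bound $b$.

As $\psi\succ\chi$, for all large $n$ the program $\{\rho,\chi\}$ derives the answer tuple in the database $Q_{\psi,n}$. It does so with at most $b$ steps. Applying both parts of Lemma 6.4 gives the required containment. ∎

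In Sections 7 and 8, $\psi$ is the only initialisation rule, and we write $Q_m$ for $Q_{\psi,m}$. *Step $i$* is the copy of $\varphi$ between levels $i$ and $i+1$.

## 7 Rules without Hubs

This case is close to decidable classes studied in [Gue90, HKMV91]. We give a proof because we need the polynomial bound.

*Proof of Lemma 6.5 without hubs.* Let $f\colon Q_m\to Y$ be a shortest shortcut, with $f(\bar y^m)=\hat y^m$. Its components are just the connected components of $Q_m$. Call those that meet $\bar y^m$ *relevant*. They are mapped into $G$.

First, two entries of $\hat y^j$ that are connected in $G$ are connected within steps $j-w,\dots,j+w-1$. To see this, let $E_t$ be the partition of the columns given by connectivity within the next $t$ steps. Then $E_{t+1}$ coarsens $E_t$ and is determined by it, so the sequence is constant from $t=w$ on. The same holds for preceding steps.

Second, let $w<j\leq m-w$. Every relevant variable of $\bar y^j$ is connected to $\bar y^m$ within steps $1,\dots,m-1$. Indeed, a path that leaves these steps first visits each of $\bar y^j,\dots,\bar y^1$. It therefore connects $y_a^p$ with $y_a^{p'}$ for some column $a$ and some $p<p'$. Translates of this subpath lead to arbitrarily high levels, and we follow them until they first meet $\bar y^m$.

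Now let $y_a^j$ and $y_b^j$ lie in one relevant component $K$. By the second observation, they are connected to some $y_{a'}^m,y_{b'}^m\in K$ by paths that also exist in $G$. The image $f(K)$ connects $\hat y_{a'}^m$ with $\hat y_{b'}^m$. Hence $\hat y_a^j$ and $\hat y_b^j$ are connected in $G$. By the first observation, $y_a^j$ and $y_b^j$ are at distance at most $2wN$ in $Q_m$. So the levels of their images differ by at most $2wN$.

Let the *profile* of $j$ record:

- which variables of $\bar y^j$ are relevant, and the names of their images;
- which pairs of them share a component, and the level differences of the images of these pairs.

For fixed $w$ there are polynomially many profiles. Suppose that $j<j'$ have the same profile. Shift $f$ on each $K\cap Q_j$, for $K$ relevant, so that the relevant entries of configuration $j$ become those of configuration $j'$. Continue with $f$ on the relevant variables of steps $j',\dots,m-1$.

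This defines a match on a union of components of $Q_{m-(j'-j)}$ that contains the last configuration. Map the other components identically into $L$. We obtain a shorter shortcut, a contradiction. Hence $m$ is polynomially bounded. ∎

## 8 Taming Two Pebbles

Let $w\leq2$. For $D\geq 1$, a pair is *$D$-wide* if both entries lie in $L$, at levels greater than $D$ that differ by more than $D$. All other tuples of length at most two are *$D$-thin*. A derivation is *$D$-thin* if it does not contain $D$ consecutive $D$-wide configurations.

For a binary query $R$, an *$R$-path* is a sequence of elements in which consecutive ones satisfy $R$. An *$R$-cycle* is a closed $R$-path of positive length.

We first show that thin derivations need only one counter.

**Lemma 8.1.** *There is a polynomial $p$ with the following properties.*

1. *If there is a $D$-thin shortcut, there is a shortcut of length at most $p(N+D)$.*
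2. *If a $D$-thin derivation ends in a configuration satisfying a query $\theta$ with $\kappa$ variables, then so does some derivation of length at most $p(N+D+\kappa)$.*
3. *If $R$ has $\kappa$ variables and $v^n\in L$ lies on an $R$-cycle, then it lies on one of length at most $p(N+\kappa+n)$.*

*Proof.* We begin with (2). Form a graph whose vertices are a source, a sink, and the thin configurations up to powers of $\sigma$. Its edges are given by matches of three kinds:

- from the source, $\psi$ followed by fewer than $D$ steps;
- between configurations, at most $D$ steps;
- to the sink, fewer than $D$ steps followed by $\theta$.

Each such match has at most $\kappa'=(D+1)N+\kappa$ variables. The given derivation either has fewer than $D$ steps or yields a path from source to sink. Conversely, every such path yields a derivation, because $\sigma$ is an automorphism.

We encode each vertex by a state and a counter. The source and the sink have counter $0$.

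- For two non-hub entries in $G$, the counter is the distance between their levels. The state records their names and which is higher.
- Otherwise, the counter is the largest level of an entry in $L$, or $0$ if there is none. The state records the side and name of each entry. For an entry in $L$, it also records its level if this is at most $D$, and otherwise its distance from the counter. In the latter case we call the entry *high*. By thinness, this distance is at most $D$.

There are polynomially many states. Put $\gamma=2(D+\kappa')+2$. Call the match of an edge *tied* if some component contains high entries of both ends, or if two distinct components in $G$ each contain an entry of both ends.

In a tied match, the two counters differ by at most $\gamma$. If both are at least $\gamma$, we can change them by a common amount, as long as both stay at least $\gamma$. In the first case we move all components containing high entries. In the second we move the higher of the two components.

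In an untied match, a counter that is at least $\gamma$ can be changed to any value at least $\gamma$ without affecting the other end. If it is a level in $L$, move the components containing the high entries of its own end. They lie above level $D$, so an entry of the other end in them would be high and the match would be tied. If it is a distance in $G$, its two entries lie in different components. One of these contains no entry of the other end, and we move that one.

Consequently, every edge belongs to a family of edges of one of the forms
$$\{(q,n)\to(q',n+d)\mid n\geq2\gamma\},\qquad\{(q,n)\to(q',n')\mid n\in X,\ n'\in X'\}.$$
Here $|d|\leq\gamma$, and each of $X,X'$ is either $[\gamma,\infty)$ or a singleton within $[0,3\gamma]$. There are polynomially many such families. A one-counter system implements each with $O(\gamma)$ extra states, emptying and refilling the counter for the second form. Theorem 2.3 now proves (2).

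For (1), let the only edge to the sink start at $\hat y^0$. For (3), use single elements as vertices and matches of $R$ as edges, with $D=1$. Connect the source to $v^n$ and $v^n$ to the sink, using $O(n)$ more states, and record in the state that at least one $R$-edge has been used. ∎

Now suppose that a shortcut exists, say of length $m$ and ending in $\hat y^m$. It is a homomorphism $f\colon Q_m\to Y$. Extend it to $L$ by $v^i\mapsto\hat v^i$ for $i\geq m$, and to $G$ by the identity. This gives an endomorphism of $Y$ that fixes $G$ and whose image has only finitely many elements in $L$. Some positive power $e$ of it is therefore idempotent. Thus:

- **(Fix)** $e$ fixes the hubs, the elements of $G$, and every element of its own image.
- **(Far)** $e(v^i)=\hat v^i$ for all $i\geq m$.

In particular, the restriction of $e$ to $Q_m$ is again a shortcut. The next lemma uses $e$ to make a travelling pebble return to its starting point.

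**Lemma 8.2.** *Let $R$ be a binary query with at most $\kappa$ variables. Suppose that $R(v^n,v^{n'})$ holds, that $n,n'\geq N\kappa+2$, and that $e(v^n)=v^n$. Then $v^n$ lies on an $R$-cycle.*

*Proof.* Fix a match. The components of its two answer variables are regular. If they are different, moving the second gives $R(v^n,v^n)$. So assume that they coincide and that $d=n'-n$ is non-zero. Moving this component upwards gives $R(v^i,v^{i+d})$ for all $i\geq n$.

If $d>0$, there are $R$-paths from $v^n$ to arbitrarily high elements $v^i$. Applying $e$ yields an $R$-path from $v^n$ to some $\hat v^i$. If $d<0$, we similarly get an $R$-path from some $\hat v^i$ to $v^n$. The two situations are symmetric under reversing $R$, so we treat the first.

Take a shortest $R$-path $b_0,\dots,b_k$ from $v^n$ to any element $\hat v^i$. No two of its non-hub elements in $G$ have the same name. Otherwise we could cut out the part between them and apply a power of $\sigma$ to the rest. So there are at most $N$ such elements.

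View the path as a match of $k$ consecutive copies of $R$, and let $C$ be the component of its last variable. It lies in $G$, so it does not contain the first variable. If $C$ meets the $j$-th copy, it contains the variables for $b_j,\dots,b_k$. Hence it meets at most $N$ copies and has at most $N\kappa$ variables. Since $n\geq N\kappa+2$, we can move $C$ into $L$ so that $b_k$ becomes $v^n$. This closes the cycle. ∎

*Proof of Lemma 6.5 for at most two pebbles.* Put $\kappa_0=2N^3$ and $D_0=N\kappa_0+2$. If the shortcut given by $e$ is $D_0$-thin, Lemma 8.1(1) finishes the proof. Otherwise $w=2$, and we consider its earliest block of $D_0$ consecutive $D_0$-wide configurations.

*Step 1: separating the pebbles.* Among the first $2N^2+1$ configurations of the block, three have the same pair of names. Any two of them delimit a *segment*, which is a match with at most $\kappa_0$ variables. By wideness, a component of a segment contains at most one entry of each configuration in it.

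Call a segment *straight* if no component contains column 1 of one end and column 2 of the other. In a segment that is not straight, every component meeting both ends changes column. A component meeting both ends of the longest of the three segments passes through exactly one entry of the middle configuration. So if neither short segment is straight, the long one is.

Fix a straight segment, with $\ell\geq1$ steps and first configuration $(\alpha_1,\alpha_2)$. Replace its non-live variables by their values. For $a\in\{1,2\}$, let $R_a$ be the subquery formed by the components containing column $a$ of either end. Its answer variables are these two entries. The queries $R_1$ and $R_2$ share no variables with each other or with the remaining atoms. The remaining atoms have a match of height at most $\kappa_0$. Therefore
$$R_1(b_1,b_1')\text{ and }R_2(b_2,b_2')\quad\Longrightarrow\quad\ell\text{ steps lead from }(b_1,b_2)\text{ to }(b_1',b_2').\tag{$*$}$$
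By (Fix) and Lemma 8.2, each $\alpha_a$ lies on an $R_a$-cycle.

*Step 2: getting there quickly.* Put
$$\lambda=N^2\kappa_0+2,\qquad k=(N+1)\big(N(\lambda+1)+1\big).$$
Let $\theta(y_1,y_2)$ say that each $y_a$ starts an $R_a$-path of length $k$. The configuration $(\alpha_1,\alpha_2)$ satisfies $\theta$, and the derivation leading to it is $D_0$-thin. By Lemma 8.1(2), some derivation of polynomial length ends in a configuration satisfying $\theta$.

Regard this derivation and the match of $\theta$ as one match. Apply $e$ to it, and then move all regular components into $G$. The resulting match has polynomial height, and all its elements are fixed by $e$. Let $(\beta_1,\beta_2)$ be the configuration in which its derivation ends.

*Step 3: continuing forever at polynomial height.* We claim that each $\beta_a$ starts an infinite $R_a$-path whose matches have polynomially bounded height. Let $\beta_a=b_0,\dots,b_k$ be the path supplied by $\theta$.

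If two of its elements agree up to a power of $\sigma$, repeat the part between them forever, applying that power each time. This does not increase the height.

Otherwise, at most $N$ of the elements are non-hub elements of $G$, and at most $N\lambda$ lie in $L$ below level $\lambda$. By the choice of $k$, some $N+1$ consecutive elements lie in $L$ at levels at least $\lambda$. Two of them, $b_i$ and $b_{i+r}$ with $1\le r\leq N$, have the same name.

The $r$-fold composition of $R_a$ has at most $N\kappa_0$ variables, so Lemma 8.2 puts $b_i$ on an $R_a$-cycle. By Lemma 8.1(3), this cycle can be chosen of polynomial length. Move its regular components into $G$, except those containing its endpoints. Its height is then polynomial, and going around it forever proves the claim.

*Step 4: folding the shortcut.* By $(*)$, the two infinite paths extend the derivation of Step 2 to an infinite derivation, whose height is bounded by some polynomial $D_1\ge 1$. An infinite derivation is a homomorphism $g\colon L\to Y$ that fixes the hubs. Extend it by the identity on $G$.

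Composing any shortcut with $g$ gives a shortcut of height at most $D_1$. This shortcut has no $D_1$-wide configuration, so Lemma 8.1(1) yields a shortcut of polynomial length. ∎

This completes the proofs of Theorems 6.6 and 1.1.

## 9 Conclusions

Boundedness of linear sirups jumps from NP-complete to undecidable between arities three and four. The proofs also show what causes the jump. For normal programs of any arity, the problem is decidable when there are no hubs or at most two pebbles. It is undecidable with one hub and three pebbles, because self-loops let that one hub carry all the case distinctions of a machine.

The same border applies to two related problems. A linear sirup defines a first-order query on finite databases iff it is bounded [AG94], so Theorem 1.1 also classifies first-order definability. *Uniform* boundedness, where the input may already contain $P$-facts, is boundedness after adding a rule $P(\bar x)\leftarrow P_0(\bar x)$ with $P_0$ fresh. It is thus in NP up to arity three. It is undecidable for the two-rule programs $\Pi_{\mathcal M}$, since the proof of Lemma 5.3 never uses how $F_0$ was obtained.
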